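\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{On pure complex spectrum for truncated orthogonal matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $M_{2n}$ be the top left $2n\times2n$ block of a Haar distributed matrix in $O(2n+\ell)$. Gebert and Poplavskyi expressed the probability $p^{(\ell)}_{2n}$ that $M_{2n}$ has no real eigenvalue as a determinant, and showed that $p^{(1)}_{2n}=n^{-3/8+o(1)}$. We give short proofs of both results. The determinant comes from a signed count of real eigenvalues, without the joint eigenvalue density. The asymptotics comes from a pointwise comparison with a random walk. The second argument works for every fixed $\ell$ and confirms the exponent that they conjectured.
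\end{abstract}

\section{Introduction}

This paper concerns the probability that a truncated random orthogonal matrix has no real eigenvalue. The question comes from Kac polynomials $\sum_{k=0}^{2n}a_kz^k$ with independent standard Gaussian coefficients. Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} proved that such a polynomial has no real root with probability $n^{-b+o(1)}$ for some $b>0$. Forrester \cite{Fo} observed that, for large degree, the roots in the unit disk behave like the eigenvalues of a Haar orthogonal matrix with one row and one column removed. Poplavskyi and Schehr \cite{PS} used this link to obtain $b=3/4$; see \cite{FTZ} for a proof through Fredholm Pfaffians.

Fix an integer $\ell\ge1$. Let $O$ be Haar distributed on $O(N+\ell)$ and let $M_N$ be its top left $N\times N$ block. Write $\cN$ for the number of real eigenvalues of $M_{2n}$, which is even, and put $p^{(\ell)}_{2n}=\mathbb P[\cN=0]$. Define the $n\times n$ matrix $A_n$ by
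\begin{equation}\label{e:A}
(A_n)_{p,q}=d_p\,\frac{B(p+q+\frac12,\ell)}{2^{\ell-1}\Gamma(\ell/2)^2}\,d_q,
\qquad d_p=\sqrt{\frac{\Gamma(2p+\ell)}{\Gamma(2p+1)}},\qquad 0\le p,q<n,
\end{equation}
where $B$ is the Beta function. The first result is Theorem~1.1 of Gebert and Poplavskyi \cite{GP}, together with their formula for the generating function.

\begin{theorem}\label{t:det}
For all $n,\ell\ge1$ and $\zeta\in\C$,
\[
\E\,\zeta^{\cN}=\det\big(I_n-(1-\zeta^2)A_n\big).
\]
In particular, $p^{(\ell)}_{2n}=\det(I_n-A_n)$.
\end{theorem}

\begin{remark}
For $\ell=1$ the entries of $A_n$ are $1/(\pi(p+q+\frac12))$, so $A_n$ is a Hilbert matrix.
\end{remark}

The second result gives the decay of this probability.

\begin{theorem}\label{t:asy}
For every fixed $\ell\ge1$, as $n\to\infty$,
\[
\log\det(I_n-A_n)=-2\theta(\ell)\log n+o(\log n),\qquad
\theta(\ell)=-\frac1{2\pi}\int_0^\infty\log\bigg(1-\frac{|\Gamma(\frac\ell2+ix)|^2}{\Gamma(\frac\ell2)^2}\bigg)\dd x .
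\]
Moreover $\theta(1)=3/16$, so that $\log p^{(1)}_{2n}/\log n\to-3/8$.
\end{theorem}

The case $\ell=1$ is \cite[Theorem 1.4]{GP}. The case $\ell\ge2$ is \cite[Conjecture 7.1]{GP}, of which we know no earlier proof.

The earlier proofs of Theorem~\ref{t:det} start from the joint density of all eigenvalues \cite{KSZ}; see also \cite{KK} for $\ell=1$. Deriving it takes the Jacobian of the real Schur decomposition and, when $\ell<N$, an integration against a singular measure. One then applies the Pfaffian formula of \cite{Si,BS} and finds skew-orthogonal polynomials. The shortest version known to us is that of Forrester, Ipsen and Kumar \cite{FIK}, who find these polynomials indirectly but still need the density and the Pfaffian formula.

For Theorem~\ref{t:asy} with $\ell=1$, the proof in \cite{GP} uses Widom's trace asymptotics, the explicit diagonalisation of the infinite Hilbert matrix, and the asymptotics of ${}_4F_3$ polynomials. Otte \cite{Ot} gave another proof. He treats $\det(I_n-\beta A_n)$ for $\beta\notin[1,\infty)$ by a trace class comparison with the Carleman operator and a Szeg\H{o} type theorem, and reaches $\beta=1$ by a further argument. Related determinants are studied in \cite{FG,GK}.

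Our proof of Theorem~\ref{t:det} never uses the distribution of the non-real eigenvalues. We write $\binom{\cN/2}{k}$ as a signed count of $2k$-tuples of real eigenvalues. The signs cancel the absolute values in the Kac--Rice formula and leave a polynomial average. The same Kac--Rice identity then evaluates that average. For Theorem~\ref{t:asy} we realise $A_n$ as an integral operator whose kernel increases with $n$ to the transition density of a reflected random walk, and use Fatou's lemma and dominated convergence.

Several ingredients have earlier sources. Removing one real eigenvalue from a Gaussian matrix is the method of Edelman, Kostlan and Shub \cite{EKS}, and a Kac--Rice formula for eigenpairs appears in Fyodorov \cite{Fy}. Closest to our argument is the work of Tribe and Zaboronski \cite{TZ14,TZ23}, who iterated the removal for the real Ginibre ensemble and used signs to cancel the absolute values. The Schur averages of Lemma~\ref{l:schur} are known from the theory of zonal polynomials \cite{Ja}; see \cite{SK,FR}, and \cite{SS} for their use in averaging characteristic polynomials of truncations. We include a short proof. Reading traces as random walk loops is due to Kac \cite{Kac}, and is used for related problems in \cite{KPTTZ,FTZ}. The walk with $\sech^\ell$ steps is suggested in \cite[Section 7]{GP}.

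Sections~\ref{s:ens} and~\ref{s:asy} prove Theorems~\ref{t:det} and~\ref{t:asy}. The lemmas stated there are proved in Sections~\ref{s:remove}--\ref{s:aux}, and Section~\ref{s:open} lists two open problems. Appendix~\ref{s:app} states the three classical results on which we rely.

\section{The ensemble of truncated orthogonal matrices}\label{s:ens}

Let $\chi_N(z)=\det(zI_N-M_N)$ and $\chi_0=1$, with $\ell$ the same for every $N$. Put
\[
w(x)=(1-x^2)^{\ell/2-1},\qquad
\mu_j=\int_{-1}^1|x|^jw(x)\dd x=B\Big(\frac{j+1}2,\frac\ell2\Big).
\]
Let $W_r=\{-1<x_1<\dots<x_r<1\}$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. If the coordinates of $x\in W_r$ are roots of $\chi_N$, we call $x$ a \emph{root tuple} and write $Q_x(z)=\chi_N(z)/\prod_i(z-x_i)$.

\begin{lemma}\label{l:remove}
Almost surely the roots of $\chi_N$ are simple and the real ones lie in $(-1,1)\setminus\{0\}$. Let $1\le r\le N$, and let $F(x,Q)$ be a measurable function of $x\in W_r$ and a monic polynomial $Q$ of degree $N-r$, bounded on bounded sets. Then, summing over root tuples $x\in W_r$,
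\begin{equation}\label{e:remove}
\E\sum_xF(x,Q_x)\prod_{i=1}^r\sgn Q_x(x_i)
=\frac1{\mu_{N-1}\cdots\mu_{N-r}}\int_{W_r}\E\Big[F(x,\chi_{N-r})\,\Delta(x)\prod_{i=1}^r\chi_{N-r}(x_i)\Big]\prod_{i=1}^rw(x_i)\dd x .
\end{equation}
\end{lemma}

We prove this in Section~\ref{s:remove}. To evaluate the right side we use Schur polynomials. For a set $\Lambda=\{h_0<\dots<h_{m-1}\}$ of non-negative integers and a monic polynomial $Q$ with roots $z_0,\dots,z_{m-1}$, let
\[
s_\Lambda(Q)=\frac{\det(z_a^{h_b})_{0\le a,b<m}}{\det(z_a^{b})_{0\le a,b<m}},\qquad s_\emptyset=1 .
\]
This is the Schur polynomial of the partition with parts $h_b-b$, and it is a polynomial in the coefficients of $Q$. Call $\Lambda$ \emph{even} if every $h_b-b$ is even.

Suppose now that $|\Lambda|=m+r$ and $\chi(z)=Q(z)\prod_{i=1}^r(z-x_i)$. Laplace expansion of the numerator of $s_\Lambda(\chi)$ along the rows of $x_1,\dots,x_r$, placed last, gives
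\begin{equation}\label{e:laplace}
s_\Lambda(\chi)\,\Delta(x)\prod_{i=1}^rQ(x_i)=\sum_{J\subset\Lambda,\ |J|=r}(-1)^{\nu(J)}s_{\Lambda\setminus J}(Q)\,\det(x_i^j)_{i\le r,\,j\in J}.
\end{equation}
Here the columns $j\in J$ are in increasing order, and $\nu(J)$ counts the pairs $j<h$ with $j\in J$ and $h\in\Lambda\setminus J$.

\begin{lemma}\label{l:schur}
Let $\Lambda=\{h_0<\dots<h_{N-1}\}$. If $\Lambda$ is even, then $\E\,s_\Lambda(\chi_N)=\prod_{b=0}^{N-1}\mu_{h_b}/\mu_b$. Otherwise $\E\,s_\Lambda(\chi_N)=0$.
\end{lemma}

We prove this in Section~\ref{s:schur}.

\begin{proof}[Proof of Theorem~\ref{t:det}]
We show that for $1\le k\le n$
\begin{equation}\label{e:goal}
\E\binom{\cN/2}{k}=\sum_{S\subset\{0,\dots,n-1\},\ |S|=k}\det\big((A_n)_{p,q}\big)_{p,q\in S}.
\end{equation}
The theorem follows on multiplying by $(\zeta^2-1)^k$, summing over $k$ and adding $1$.

\emph{A signed count.} Let $y_1<\dots<y_{\cN}$ be the real roots of $\chi_{2n}$, and take the root tuple $x=(y_{i_1},\dots,y_{i_{2k}})$. The monic polynomial $Q_x$ has $(\cN-i_j)-(2k-j)$ real roots to the right of $x_j$. Hence $\sgn Q_x(x_j)=(-1)^{i_j+j}$, and $\prod_j\sgn Q_x(x_j)=(-1)^k\prod_j(-1)^{i_j}$. The sum of $\prod_j(-1)^{i_j}$ over all $i_1<\dots<i_{2k}$ is the coefficient of $t^{2k}$ in $\prod_{i=1}^{\cN}(1+(-1)^it)=(1-t^2)^{\cN/2}$. Therefore
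\begin{equation}\label{e:count}
\sum_x\prod_{j=1}^{2k}\sgn Q_x(x_j)=\binom{\cN/2}{k}.
\end{equation}

\emph{Averaging.} Apply \eqref{e:remove} with $N=2n$, $r=2k$ and $F=1$. Expand the integrand by \eqref{e:laplace} with $\Lambda=\{0,\dots,2n-1\}$, for which $s_\Lambda=1$. By Lemma~\ref{l:schur}, only those $J$ contribute for which $\Lambda\setminus J$ is even. This means that every $h\in\Lambda\setminus J$ has an even number of elements of $J$ below it, and then $\nu(J)$ is even. Since $|J|=2k$, it is equivalent to say that $J$ is a disjoint union of $k$ pairs $\{a,a+1\}$. Call such $J$ \emph{paired}. For paired $J$,
\[
\E\,s_{\Lambda\setminus J}(\chi_{2n-2k})=\frac{\mu_{2n-1}\cdots\mu_{2n-2k}}{\prod_{j\in J}\mu_j},
\]
and the numerator cancels the constant in \eqref{e:remove}. With $\varphi_j(x)=x^jw(x)/\mu_j$, we obtain from \eqref{e:count}
\begin{equation}\label{e:paired}
\E\binom{\cN/2}{k}=\int_{W_{2k}}\sum_{J\text{ paired}}\det\big(\varphi_j(x_i)\big)_{i\le2k,\,j\in J}\dd x .
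\end{equation}

\emph{Integration.} Put $f_p=\varphi_{2p}$ and $g_p=\varphi_{2p+1}-\varphi_{2p-1}$, where $\varphi_{-1}=0$. The integrand of \eqref{e:paired} equals
\[
\sum_{0\le p_1<\dots<p_k<n}\det\big(f_{p_1}(x_i),g_{p_1}(x_i),\dots,f_{p_k}(x_i),g_{p_k}(x_i)\big)_{i\le2k}.
\]
Indeed, expand by linearity in the columns $g_p$. Terms that use an odd index twice vanish. The others correspond bijectively to the paired sets, each pair being $\{2p,2p+1\}$ or $\{2p-1,2p\}$. In the second case the minus sign is absorbed by putting the two columns in increasing order.

Let $\omega(f,g)=\int_{-1}^1\int_{-1}^1\sgn(y-x)f(x)g(y)\dd x\dd y$. This vanishes when $f$ and $g$ are both even or both odd. As $f_p$ is even and $g_p$ is odd, de Bruijn's formula \eqref{e:dB} gives
\begin{equation}\label{e:minors}
\E\binom{\cN/2}{k}=\sum_{|S|=k}\det\big(\omega(f_p,g_q)\big)_{p,q\in S}.
\end{equation}
For $q\ge1$ we have $\mu_{2q+1}/\mu_{2q-1}=2q/(2q+\ell)$. It follows, as in \cite[Section 5]{GP}, that for all $q\ge0$
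\[
g_q=-G_q',\qquad G_q(x)=\frac{x^{2q}(1-x^2)^{\ell/2}}{(2q+\ell)\mu_{2q+1}} .
\]
Since $G_q(\pm1)=0$,
\[
\omega(f_p,g_q)=2\int_{-1}^1f_pG_q\dd x=\frac{2B(p+q+\frac12,\ell)}{\mu_{2p}(2q+\ell)\mu_{2q+1}}=\frac{\mu_{2q}d_q}{\mu_{2p}d_p}\,(A_n)_{p,q}.
\]
The last step uses the duplication formula in the form $\mu_{2q}\mu_{2q+1}=2^\ell\,\Gamma(\ell/2)^2(2q)!/(2q+\ell)!$. Conjugation by a diagonal matrix preserves principal minors, so \eqref{e:minors} is \eqref{e:goal}.
\end{proof}

\section{Asymptotic analysis of $\det(I_n-A_n)$}\label{s:asy}

Throughout, $L=\frac12\log n$, and $C$ denotes constants that depend only on $\ell$. Let
\[
\rho(s)=c\sech^\ell s,\qquad c=\frac1{B(\frac12,\frac\ell2)}=\frac{\Gamma(\ell)}{2^{\ell-1}\Gamma(\ell/2)^2}.
\]
This is an even probability density on $\R$. Write $\rho_m$ for its $m$-fold convolution, and put $\gamma(s)=\sum_{m\ge1}\rho_m(s)/m$.

\begin{lemma}\label{l:walk}
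We have $\rho_m(s)\le\rho_m(0)$ for all $s$, $\gamma(0)=4\theta(\ell)<\infty$, and $\gamma(s)\to0$ as $s\to\infty$. Moreover $\theta(1)=3/16$.
\end{lemma}

For $s,t>0$ define
\[
\psi_p(s)=\sqrt{2c\tbinom{2p+\ell-1}{2p}}\,\tanh^{2p}s\,\sech^\ell s,\qquad
K_n(s,t)=\sum_{p<n}\psi_p(s)\psi_p(t),\qquad
K(s,t)=\rho(s-t)+\rho(s+t).
\]
The substitution $x=\tanh s$ shows that $\int_0^\infty\psi_p\psi_q\dd s=(A_n)_{p,q}$. The kernel $K$ is convolution with $\rho$ acting on even functions, so its $m$-th iterate on $(0,\infty)$ is $K^m(s,t)=\rho_m(s-t)+\rho_m(s+t)$.

\begin{lemma}\label{l:kernel}
For all $s,t>0$,
\[
0\le K(s,t)-K_n(s,t)\le Ce^{s+t-2L}\qquad\text{and}\qquad 0\le K_n(s,t)\le Ce^{\ell(2L-s-t)} .
\]
\end{lemma}

Both lemmas are proved in Section~\ref{s:aux}.

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Let $K_n^m$ be the $m$-th iterate of $K_n$, and put $e_n(s)=\sum_{m\ge1}K_n^m(s,s)/m$. Since $A_n$ is the Gram matrix of $\psi_0,\dots,\psi_{n-1}$, it is positive semidefinite and
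\begin{equation}\label{e:trlog}
\sum_{m\ge1}\frac{\Tr A_n^m}m=\int_0^\infty e_n(s)\dd s .
\end{equation}
We show that $e_n$ is close to $\gamma(0)$ on $(0,L)$ and negligible beyond $L$.

\emph{The range $s<L$.} From $0\le K_n\le K$ we get $K_n^m\le K^m$ pointwise, and so
\begin{equation}\label{e:upper}
e_n(s)\le\gamma(0)+\gamma(2s)\le2\gamma(0).
\end{equation}
Fix $0<\sigma<1$ and let $s=\sigma L$. By the first bound of Lemma~\ref{l:kernel}, $K_n(s+a,s+b)\to\rho(a-b)$ as $n\to\infty$ for all fixed $a,b\in\R$. For $m\ge2$,
\[
K_n^m(s,s)=\int_{(-s,\infty)^{m-1}}K_n(s,s+a_1)K_n(s+a_1,s+a_2)\cdots K_n(s+a_{m-1},s)\dd a .
\]
Fatou's lemma gives $\liminf K_n^m(s,s)\ge\rho_m(0)$ for every $m\ge1$, and then $\liminf e_n(\sigma L)\ge\gamma(0)$. By \eqref{e:upper} and Lemma~\ref{l:walk}, $e_n(\sigma L)\to\gamma(0)$ boundedly. Hence
\begin{equation}\label{e:bulk}
\frac1L\int_0^Le_n(s)\dd s=\int_0^1e_n(\sigma L)\dd\sigma\longrightarrow\gamma(0).
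\end{equation}

\emph{The range $s\ge L$.} For $t\le L$ we use $K_n(s,t)\le2\rho(s-t)\le Ce^{-\ell(s-t)}$, and for $t>L$ the second bound of Lemma~\ref{l:kernel}. This gives $\int_0^\infty K_n(s,t)\dd t\le Ce^{-\ell(s-L)}$. For $m\ge2$ we have $K_n^{m-1}\le2\rho_{m-1}(0)$, so
\[
K_n^m(s,s)=\int_0^\infty K_n(s,t)K_n^{m-1}(t,s)\dd t\le C\rho_{m-1}(0)\,e^{-\ell(s-L)} .
\]
Also $K_n(s,s)\le Ce^{-\ell(s-L)}$ by Lemma~\ref{l:kernel}. Since $\sum_{m\ge2}\rho_{m-1}(0)/m\le\gamma(0)$, it follows that $\int_L^\infty e_n(s)\dd s\le C$.

Thus the series in \eqref{e:trlog} converges. This forces the eigenvalues of $A_n$ into $[0,1)$, so the series equals $-\log\det(I_n-A_n)$. By \eqref{e:bulk} its value is $\gamma(0)L+o(L)=2\theta(\ell)\log n+o(\log n)$.
\end{proof}

\section{Proof of Lemma~\ref{l:remove}}\label{s:remove}

\begin{proof}
Write $M=M_N$. The product of $\chi_N(0)\chi_N(1)\chi_N(-1)$ and the discriminant of $\chi_N$ is a real analytic function of $O$. Both components of $O(N+\ell)$ contain a matrix with $Oe_j=e_{j+1}$ for $j<N$ and $Oe_N=\frac12e_1+\frac{\sqrt3}2e_{N+1}$. For such a matrix $\chi_N(z)=z^N-\frac12$, and the product is non-zero. Hence it is non-zero almost surely. As $\|M\|\le1$, the first assertion follows.

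Next we show that for measurable $F\ge0$
\begin{equation}\label{e:one}
\E\sum_{x\in\R:\ \chi_N(x)=0}F(x,Q_x)=\frac1{\mu_{N-1}}\int_{-1}^1\E\big[F(x,\chi_{N-1})\,|\chi_{N-1}(x)|\big]\,w(x)\dd x .
\end{equation}
Apply the Kac--Rice formula \eqref{e:KR} to
\[
\Psi(O,(x,v))=Mv-xv,\qquad (x,v)\in(-1,1)\times S^{N-1}.
\]
The regularity hypothesis holds: $O\mapsto Ov$ is a submersion onto $S^{N+\ell-1}$, and the projection of that sphere to $\R^N$ is a submersion over the open unit ball. Each real eigenvalue gives two zeros $(x,\pm v)$ of $\Psi$. It remains to identify the Jacobian, the density and the conditional law in \eqref{e:KR}.

\emph{Jacobian.} At a zero, the differential is $(\dot x,\dot v)\mapsto-\dot xv+(M-x)\dot v$ with $\dot v\perp v$. It is block triangular for the splitting $\R v\oplus v^\perp$, and so is $M$. Let $M'$ be the compression of $M$ to $v^\perp$. Then $M'$ has characteristic polynomial $Q_x$, and the absolute Jacobian is $|\det(M'-x)|=|Q_x(x)|$.

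\emph{Density.} The vector $Mv$ consists of $N$ coordinates of a uniform point on $S^{N+\ell-1}$. Its density at $y$ is therefore proportional to $w(|y|)$. Normalising in polar coordinates, its density at $xv$ is $2w(x)/(|S^{N-1}|\mu_{N-1})$.

\emph{Conditional law.} The law of $M$ is invariant under orthogonal conjugation, so we may take $v=e_1$. Given $Oe_1=u$, the matrix $O$ has the law of $V\diag(1,O')$. Here $O'$ is Haar distributed on $O(N+\ell-1)$, and $V$ is any fixed orthogonal matrix with $Ve_1=u$. If $Me_1=xe_1$, then $u$ is orthogonal to $e_2,\dots,e_N$, so we can choose $V$ to fix these vectors. Then $M'$ is the top left $(N-1)\times(N-1)$ block of $O'$, and it has the law of $M_{N-1}$.

The integral over $v$ cancels $|S^{N-1}|$, and the factors $2$ cancel. This proves \eqref{e:one}.

Now apply \eqref{e:one} $r$ times, removing $x_r,x_{r-1},\dots,x_1$ in turn. The polynomial that remains after removing $x_r,\dots,x_j$ is $Q_x(z)\prod_{i<j}(z-x_i)$, so that step contributes the factor $|Q_x(x_j)|\prod_{i<j}(x_j-x_i)$. We obtain
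\[
\E\sum_xF(x,Q_x)=\frac1{\mu_{N-1}\cdots\mu_{N-r}}\int_{W_r}\E\Big[F(x,\chi_{N-r})\,\Delta(x)\prod_{i=1}^r|\chi_{N-r}(x_i)|\Big]\prod_{i=1}^rw(x_i)\dd x .
\]
All coefficients of these polynomials are bounded, so this extends by linearity to the functions $F$ of the lemma. Replacing $F(x,Q)$ by $F(x,Q)\prod_i\sgn Q(x_i)$ gives \eqref{e:remove}.
\end{proof}

\section{Proof of Lemma~\ref{l:schur}}\label{s:schur}

\begin{proof}
The case $N=0$ is trivial, so let $N\ge1$ and $M=M_N$. We first settle the vanishing, by the standard argument for the easy half of the Cartan--Helgason theorem.

Let $\lambda$ be the partition with parts $h_b-b$, and let $R$ and $v$ be its representation and highest weight vector (Appendix~\ref{s:app}). For $\varepsilon\in\{0,1\}$ put $\Pi_\varepsilon=\E[(\sgn\det M)^\varepsilon R(M)]$. For $U\in O(N)$ the matrix $MU$ has the law of $M$, and hence
\[
\Pi_\varepsilon R(U)=(\det U)^\varepsilon\,\Pi_\varepsilon .
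\]
Suppose that $\lambda_i\not\equiv\varepsilon\pmod 2$ for some $i\le N$. Taking for $U$ the reflection in the $i$-th coordinate gives $\Pi_\varepsilon v=0$. Every $X\in GL_N(\R)$ is a product $UT$ with $U$ orthogonal and $T$ upper triangular, so $\Pi_\varepsilon R(X)v=0$. These vectors $R(X)v$ span the space, so $\Pi_\varepsilon=0$. Taking traces, we find
\begin{equation}\label{e:parity}
\E\,s_\Lambda(\chi_N)=0\ \text{ if $\Lambda$ is not even},\qquad
\E\big[s_\Lambda(\chi_N)\sgn\chi_N(0)\big]=0\ \text{ if $\Lambda$ is even}.
\end{equation}

Now let $\Lambda$ be even. The function $\sgn\chi_N$ jumps by $2\sgn Q_x(x)$ at each real root $x$, and equals $1$ at $+\infty$. Thus $1-\sgn\chi_N(0)=2\sum_{x>0}\sgn Q_x(x)$, the sum running over the positive roots. Multiply by $s_\Lambda(\chi_N)$ and take expectations. By \eqref{e:parity}, followed by \eqref{e:remove} and \eqref{e:laplace} with $r=1$,
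\[
\E\,s_\Lambda(\chi_N)=\frac2{\mu_{N-1}}\sum_{b=0}^{N-1}(-1)^{N-1-b}\,\E\,s_{\Lambda\setminus\{h_b\}}(\chi_{N-1})\int_0^1x^{h_b}w(x)\dd x .
\]
If $b<N-1$, then $h_{b+1}$ has position $b$ in $\Lambda\setminus\{h_b\}$. That set is then not even, and its term vanishes by \eqref{e:parity}. Only $b=N-1$ remains, so
\[
\E\,s_\Lambda(\chi_N)=\frac{\mu_{h_{N-1}}}{\mu_{N-1}}\,\E\,s_{\Lambda\setminus\{h_{N-1}\}}(\chi_{N-1}).
\]
The lemma follows by induction on $N$.
\end{proof}

\section{Auxiliary results used in Section~\ref{s:asy}}\label{s:aux}

\begin{proof}[Proof of Lemma~\ref{l:walk}]
The substitution $y=e^{2s}$ turns the Fourier transform of $\rho$ into a Beta integral:
\[
\hat\rho(u)=\int_\R e^{ius}\rho(s)\dd s=2^{\ell-1}c\,B\Big(\frac{\ell+iu}2,\frac{\ell-iu}2\Big)=\frac{|\Gamma(\frac{\ell+iu}2)|^2}{\Gamma(\frac\ell2)^2}>0 .
\]
Positivity and Fourier inversion give $\rho_m(s)\le\rho_m(0)$. The function $\hat\rho$ decays exponentially and is less than $1$ for $u\ne0$, and $1-\hat\rho(u)$ is of exact order $u^2$ at the origin. So $-\log(1-\hat\rho)=\sum_m\hat\rho^{\,m}/m$ is integrable, and
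\[
\gamma(s)=-\frac1{2\pi}\int_\R\log\big(1-\hat\rho(u)\big)\cos(us)\dd u .
\]
Putting $u=2x$ gives $\gamma(0)=4\theta(\ell)$, and the Riemann--Lebesgue lemma gives $\gamma(s)\to0$.

For $\ell=1$ we have $\hat\rho(2x)=\sech\pi x$. Since $1-\sech y=(1-e^{-y})^2/(1+e^{-2y})$,
\[
\theta(1)=\frac1{2\pi^2}\int_0^\infty\big(\log(1+e^{-2y})-2\log(1-e^{-y})\big)\dd y=\frac1{2\pi^2}\Big(\frac{\pi^2}{24}+\frac{\pi^2}3\Big)=\frac3{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kernel}]
Put $u=\tanh s\tanh t$ and $b_j=\binom{j+\ell-1}{j}$, so that
\[
K_n(s,t)=2c\,(\sech s\sech t)^\ell\sum_{p<n}b_{2p}u^{2p}.
\]
We have $\sum_jb_ju^j=(1-u)^{-\ell}$ and $1\mp u=\cosh(s\mp t)\sech s\sech t$. Taking the even part of the series shows that $K_n$ increases to $K$. For the remainder,
\[
\sum_{j\ge2n}b_ju^j\le\frac1{2n}\sum_{j\ge0}jb_ju^j\le\frac{\ell}{2n}(1-u)^{-\ell-1}.
\]
Hence $K(s,t)-K_n(s,t)\le\ell\rho(s-t)/(n(1-u))$. The first bound follows, because $\rho\le c$, $n=e^{2L}$ and $(1-u)^{-1}\le\cosh s\cosh t\le e^{s+t}$. The second follows from $u\le1$, $\sum_{p<n}b_{2p}\le Cn^\ell$ and $\sech s\le2e^{-s}$.
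\end{proof}

\section{Open problems}\label{s:open}

Our error term $o(\log n)$ is the same as in \cite{GP,Ot}. It is natural to ask whether $n^{2\theta(\ell)}p^{(\ell)}_{2n}$ has a positive limit. The analogous statement for the real zeros of the Gaussian power series is proved in \cite{FTZ}.

The constants in Section~\ref{s:asy} depend on $\ell$. The behaviour of $p^{(\ell)}_{2n}$ when $\ell$ grows with $n$, asked for in \cite[Section 7]{GP}, would require estimates that are uniform in $\ell$.

\appendix
\section{Three classical results}\label{s:app}

\paragraph{The Kac--Rice formula.} Let $O$ be Haar distributed on a compact Lie group $G$, and let $Y$ be a Riemannian manifold of dimension $N$. Let $\Psi:G\times Y\to\R^N$ be smooth, and suppose that $0$ is a regular value of $\Psi(\cdot,y)$ for every $y$. Then for measurable $f\ge0$, summing over the zeros at which $D_y\Psi$ is invertible,
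\begin{equation}\label{e:KR}
\E\sum_{y:\ \Psi(O,y)=0}f(O,y)=\int_Yp_y(0)\,\E\big[f(O,y)\,|\det D_y\Psi|\ \big|\ \Psi(O,y)=0\big]\dd y .
\end{equation}
Here $p_y$ is the density of $\Psi(O,y)$, and both the density and the conditional law are taken in their versions that are continuous at $0$. This is the coarea formula applied to the two projections of the manifold $\{\Psi=0\}$; see \cite[Section 13.2]{BCSS}.

\paragraph{De Bruijn's formula \cite{dB}.} For integrable $u_1,\dots,u_{2k}$ on $(-1,1)$, with $\omega$ as in Section~\ref{s:ens},
\begin{equation}\label{e:dB}
\int_{W_{2k}}\det\big(u_b(x_a)\big)_{a,b\le2k}\dd x=\Pf\big(\omega(u_a,u_b)\big)_{a,b\le2k}.
\end{equation}
If $\omega(u_a,u_b)=0$ whenever $a\equiv b\pmod2$, then the expansion of the Pfaffian over pairings reduces to $\det\big(\omega(u_{2a-1},u_{2b})\big)_{a,b\le k}$.

\paragraph{Highest weights \cite[Chapter 8]{Fu}.} For every partition $\lambda_1\ge\dots\ge\lambda_N\ge0$ there is an irreducible polynomial representation $R$ of $GL_N(\C)$ such that $\Tr R(X)$ is the Schur polynomial of $\lambda$ in the eigenvalues of $X$. It has a vector $v\neq0$ with $R(T)v=\big(\prod_iT_{ii}^{\lambda_i}\big)v$ for all invertible upper triangular $T$. A polynomial that vanishes on $GL_N(\R)$ vanishes identically, so the vectors $R(X)v$ with $X\in GL_N(\R)$ already span the space.

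\end{document}
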